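\documentclass{amsart}
\usepackage{amssymb,mathtools,hyperref}
\usepackage[hmarginratio={1:1},vmarginratio={1:1},textwidth=17cm,textheight=22cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{pro}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\nabla}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator*{\osc}{osc}
\allowdisplaybreaks

\title[Free boundaries in the incompressible limit]{Smooth convergence of free boundaries in the incompressible limit of the porous medium equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

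\begin{document}

\begin{abstract}
In this paper, we show that flat free boundaries of the porous medium equation with a growth term are smooth, with a flatness threshold and spatial estimates of every order which do not deteriorate as the exponent $m$ tends to infinity. The first order estimates come from a blow-up argument on two time scales, for an equation whose weight concentrates on the characteristic hyperplane. The higher order ones follow by tangential differentiation. We give two applications to the Hele-Shaw limit. First, at all but countably many times, the free boundaries converge in $C^\infty$ near every regular point of the limit. Second, as long as the limit flow is classical, they converge in every $C^k$ norm at the optimal rate $1/m$.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we study the free boundary $\partial\{p>0\}$ of the porous medium equation
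\begin{equation}\label{eq:pme}
\partial_t\rho=\div(\rho\D p)+\rho\,G(p),\qquad p=\rho^{m-1},
\end{equation}
and we prove estimates of every order which remain valid as $m\to\infty$. Here $x=(x',x_n)\in\R^n$, $n\ge2$, $\rho\ge0$ is the density, $p$ is the pressure and $G\in C^\infty(\R)$ is a growth rate. Setting $\e:=1/(m-1)$, we have $\rho=p^\e$ and
\begin{equation}\label{eq:p}
\cP[p]:=\e\big(\partial_tp-|\D p|^2\big)-p\big(\Delta p+G(p)\big)=0 .
\end{equation}
As $\e\to0$, one is led to the Hele-Shaw problem
\begin{equation}\label{eq:HS}
\begin{cases}
-\Delta p=G(p)&\text{in }\Omega_t:=\{p(\cdot,t)>0\},\\
\partial_tp=|\D p|^2&\text{on }\partial\Omega_t.
\end{cases}
\end{equation}

This is known as the \emph{mesa}, or \emph{incompressible}, limit \cite{EHKO86,CF87}, and it connects two standard descriptions of tumour growth \cite{PQV14}. The convergence of densities and pressures is well understood, see \cite{GQ01,Kim03,PQV14,MPQ17,KP18}. For general data, the densities converge in $\dot H^{-1}$ at the rate $m^{-1/2}$ \cite{DDP23}. Much less is known about the free boundaries. The strongest result we are aware of is due to Tong and Zhang \cite{TZ24}, and gives convergence in the Hausdorff distance.

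On the other hand, each of the two problems has its own regularity theory. For fixed $m$, after \cite{CW90,DH98,Koc99}, Kienzler, Koch and V\'azquez \cite{KKV18} proved that flat solutions with $G=0$ are smooth up to the free boundary, with constants depending on $m$. For the Hele-Shaw flow we refer to \cite{CJK07} and to Chang-Lara and Guillen \cite{CG16}, who showed that flat free boundaries are $C^{1,\alpha}$ in space. To our knowledge, it has remained open whether the two theories can be joined, and thus whether normals and curvatures converge in the incompressible limit. We answer this question affirmatively.

\subsection*{Main results}
We write $z=(x',y)\in\R^{n-1}\times[0,\infty)$ and
\[
B_r^+:=\{|z|\le r,\ y\ge0\},\qquad Q_r:=B_r^+\times[-r,r],\qquad \mathcal C:=\{|x'|\le1,\ |x_n|\le3,\ |t|\le1\}.
\]
Solutions are understood in the weak sense of Definition \ref{def:sol}.

\begin{teo}\label{teo:main}
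There exist $\e_0,\delta_0>0$, depending only on $n$, with the following property. Let $\e\in(0,\e_0]$, $\delta\in(0,\delta_0]$, $\|G\|_{C^1([0,1])}\le\delta^2$, and let $p$ be a solution to \eqref{eq:p} such that
\begin{equation}\label{eq:flat}
(x_n+t-\delta)_+\le p\le(x_n+t+\delta)_+\quad\text{in }\mathcal C.
\end{equation}
Then, for $|x'|,|t|\le1/8$, we have $\{p>0\}=\{x_n>f(x',t)\}$, where $f$ is smooth and
\begin{equation}\label{eq:main}
\|f(\cdot,t)\|_{C^k}+\|\partial_tf(\cdot,t)\|_{C^k}\le C(n,k)\quad\text{for every }k.
\end{equation}
Moreover, $p(x',y-t+w(z,t),t)=y$ for a function $w\in C^\infty(Q_{1/8})$ with $w(x',0,t)=f(x',t)+t$ and
\begin{equation}\label{eq:main2}
|w|+|\D w|\le C(n)\delta,\qquad |D_z^k(\e\partial_t)^jw|\le C\big(n,k,j,\|G\|_{C^k([0,1])}\big)\quad\text{for all }k,j.
\end{equation}
\end{teo}

Thus the free boundary, its velocity and the pressure are smooth in space, uniformly in $m$. No gradient bound or monotonicity is assumed. The presence of a single time derivative in \eqref{eq:main} reflects the limit problem: when $G=0$, the function $a(t)(x_n+\int_0^ta)_+$ solves \eqref{eq:HS} however rough $a>0$ is.

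\smallskip

Our starting point is the work of Audrito, Fioravanti and Vita \cite{AFV24,AFV25} on the operator $y^a\partial_t-\div(y^aA\D\,\cdot\,)$, $a>-1$, with a conormal condition on $\{y=0\}$ (see \cite{STV21,TTV24} for the elliptic theory). There, a first Schauder estimate is proved by blow-up, it is iterated on tangential derivatives, and the normal derivatives are recovered from an ODE in $y$. It is also shown there how to treat the quotient of two solutions vanishing on $\{y=0\}$ through the weighted equation it solves. We carry these ideas over to the linearization of \eqref{eq:p} in hodograph variables \cite{DH98,Koc99}, which is
\begin{equation}\label{eq:model}
\e y^{\e-1}\partial_tv-\div(y^\e\D v)=0,\qquad\lim_{y\to0^+}y^\e\partial_yv=0.
\end{equation}
Three features prevent a direct use of the existing results.
\begin{itemize}
\item The two weights differ, and the exponent $\e-1$ tends to the excluded value $-1$. The measure $\e y^{\e-1}dy$ concentrates at $y=0$, and the conormal condition turns into the dynamic condition $\partial_tv=\partial_yv$.
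\item The boundary values evolve on times of order $1$, while the interior values oscillate on times of order $\e$. Hence bounded families of solutions are not compact in the uniform norm.
\item Under \eqref{eq:flat} alone, the hodograph transform is not known to be a function.
\end{itemize}
The proof goes as follows.
\begin{itemize}
\item[(i)] We take two limits of the same blow-up sequence (Proposition \ref{pro:blow}). The weak limit solves a problem with a dynamic boundary condition, and governs the free boundary. The limits in the fast time $t/\e$ solve a degenerate Dirichlet problem, and their quotient by the solution $y$ governs the slope.
\item[(ii)] We deduce Schauder estimates for \eqref{eq:model} which are uniform as $\e\to0$ (Theorem \ref{teo:lin}), and an improvement of flatness for \eqref{eq:p} (Proposition \ref{pro:C1}). For the latter, we linearize the conservation law \eqref{eq:pme} one level set at a time, which requires no monotonicity of $p$.
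\item[(iii)] We iterate the linear estimate on the derivatives $\partial_{x_i}$, $i<n$, and $\e\partial_t$, and then integrate in $y$.
\end{itemize}
Set-valued hodograph transforms, planar profiles with a time dependent slope and barriers driven by an ODE are borrowed from \cite{CG16} and from the work of De Silva, Forcillo and Savin on the Stefan problem \cite{DFS21}. The compactness approach to flat solutions follows \cite{Sav07}.

\smallskip

A dilation removes the smallness assumption on $G$.

\begin{cor}\label{cor:zoom}
Let $G\in C^\infty(\R)$, $\lambda>0$, and let $p_\e$ be solutions to \eqref{eq:p} in a fixed neighbourhood of $(0,0)$. Assume that for every $\delta>0$ there are arbitrarily small $r>0$ such that, for all sufficiently small $\e$,
\begin{equation}\label{eq:zoom}
\lambda(x_n+\lambda t-\delta r)_+\le p_\e\le\lambda(x_n+\lambda t+\delta r)_+\quad\text{for }|x|,|t|\le r.
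\end{equation}
Then, for small $\e$ and in a neighbourhood of $(0,0)$ independent of $\e$, we have $\{p_\e>0\}=\{x_n>f_\e(x',t)\}$, and $f_\e$, $\partial_tf_\e$ and all their derivatives in $x'$ are bounded independently of $\e$.
\end{cor}

Our two applications concern the Cauchy problem in $\R^n$, under the usual assumptions
\begin{equation}\label{eq:G}
G(0)=1,\qquad G'\le0.
\end{equation}
The value of $G(0)>0$ is a normalization. In the first application the limit flow may develop singularities. As in \cite{MPQ17}, it is described by the function $W$ below, which solves an obstacle problem at each time. A point $x_0\in\partial\{W(\cdot,t_0)>0\}$ is called \emph{regular} if $r^{-2}W(x_0+rx,t_0)$ converges locally uniformly, as $r\to0$, to a positive multiple of $(x\cdot e)_+^2$ for some unit vector $e$.

\begin{teo}\label{teo:reg}
Assume \eqref{eq:G}. Let $p^0\ge0$ be bounded, with $G(p^0)\ge0$, and let $\Omega_0:=\{p^0>0\}$ be a bounded open set of class $C^2$. Let $p_\e$ solve \eqref{eq:p} in $\R^n\times(0,\infty)$ with initial pressure $p^0$. Every sequence $\e\to0$ has a subsequence along which $\int_0^te^{-s}p_\e(x,s)\,ds$ converges locally uniformly to a function $W$. Set $\Omega_t:=\{W(\cdot,t)>0\}$ for $t>0$. Along this subsequence, the following holds.
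\begin{itemize}
\item[(a)] For all but countably many $t_0>0$, every regular point $x_0\in\partial\Omega_{t_0}$ has the following property. After a rotation, in a fixed neighbourhood of $(x_0,t_0)$ and for small $\e$,
\[
\{p_\e(\cdot,t)>0\}=\{x_n>f_\e(x',t)\},\qquad\Omega_t=\{x_n>f(x',t)\},
\]
and $f_\e(\cdot,t)\to f(\cdot,t)$ in $C^k$ for every $k$, uniformly in $t$.
\item[(b)] If $G\equiv1$ and $n\le4$, then for almost every $t>0$ the whole free boundary $\partial\{p_\e(\cdot,t)>0\}$ is a smooth hypersurface for small $\e$, and it converges to $\partial\Omega_t$ in $C^\infty$.
\end{itemize}
\end{teo}

The case $G\equiv1$ is the classical equation $\partial_\tau u=\Delta u^m$, written for $\rho=e^tu$ in the time variable given by $m\tau=e^{(m-1)t}-1$.

Finally, we determine the rate of convergence. We call $(\Omega_t,p)$ a \emph{classical solution} to \eqref{eq:HS} on $[0,T]$ if the sets $\Omega_t$ are bounded, smooth and vary smoothly, $p$ is smooth in $(x,t)$ up to their boundary, and $p=0$, $\D p\ne0$ on $\partial\Omega_t$.

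\begin{teo}\label{teo:rate}
Assume \eqref{eq:G}, and let $(\Omega_t,p)$ be a classical solution to \eqref{eq:HS} on $[0,T]$. Let $p_\e$ solve \eqref{eq:p} in $\R^n\times(0,T]$, with $K^{-1}p(\cdot,0)\le p_\e(\cdot,0)\le Kp(\cdot,0)$ for some fixed $K\ge1$. Let $t_0\in(0,T)$. Then, for small $\e$,
\begin{equation}\label{eq:rate0}
\|(p_\e-p)(\cdot,t_0)\|_{L^\infty}+\|\rho_\e(\cdot,t_0)-\chi_{\Omega_{t_0}}\|_{L^1}+d_H\big(\partial\{p_\e(\cdot,t_0)>0\},\partial\Omega_{t_0}\big)\le C\e,
\end{equation}
where $d_H$ is the Hausdorff distance. Moreover, let $x_0\in\partial\Omega_{t_0}$. After a rotation, in a fixed neighbourhood of $(x_0,t_0)$ the two free boundaries are graphs of functions $f_\e$ and $f$, and
\begin{equation}\label{eq:rate}
\|(f_\e-f)(\cdot,t)\|_{C^k}+\|\partial_t(f_\e-f)(\cdot,t)\|_{C^k}\le C_k\,\e\quad\text{for every }k.
\end{equation}
The constants do not depend on $\e$.
\end{teo}

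The order $\e$ cannot be improved. Indeed, for $G\equiv1$ the functions
\[
p_\e=\frac1{2n+4\e}\big(e^{2t/(n+2\e)}-|x|^2\big)_+
\]
solve \eqref{eq:p}, and their free boundaries have radius $e^{t/(n+2\e)}=e^{t/n}(1-2t\e/n^2+O(\e^2))$.

\section{Preliminaries}

This section contains the functional setting and two lemmas on the hodograph transform. Constants never depend on $\e\in(0,1]$. Up to Section \ref{sec:high} they depend only on $n$, unless otherwise stated. We set $\partial^0Q_r:=Q_r\cap\{y=0\}$ and $Q_r(P):=P+Q_r$. The symbols $\D$, $D^2$, $\Delta$ refer to the space variables, and $\D'$, $\Delta'$ to $x'$.

\subsection{Weighted H\"older spaces}
For $r\le1$ and functions on $Q_r$ which are continuous in $\{y>0\}$, let
\begin{gather*}
|h|_r:=\sup_t\|h(\cdot,t)\|_{C^{0,1/2}(B_r^+)},\qquad
\langle F\rangle_r:=\sup y^{1/2}|F|+\sup_{z\ne\bar z,\,t}\min\{y,\bar y\}\frac{|F(z,t)-F(\bar z,t)|}{|z-\bar z|^{1/2}},\\
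\|v\|_r:=\sup|v|+|\D v|_r+\langle D^2v\rangle_r .
\end{gather*}
We write $v\in X_r$ if $v,\partial_tv,\D v,D^2v$ are continuous in $\{y>0\}$ and $\|v\|_r<\infty$. In this case $v$ and $\D v$ are continuous up to $\{y=0\}$. With constants depending also on a lower bound for $r$, we have $\langle hF\rangle_r\le C|h|_r\langle F\rangle_r$ and
\begin{equation}\label{eq:interp}
|\D v|_r\le C\big(\sup|\D v|+\langle D^2v\rangle_r\big),\qquad |v|_r+\langle\D v\rangle_r\le C(\sup|v|)^{1/6}\|v\|_r^{5/6}.
\end{equation}
The first inequality follows by integrating the bound on $D^2v$ along nontangential paths. The second combines $\langle\D v\rangle_r\le C(\sup|\D v|)^{1/2}\|v\|_r^{1/2}$ with $\sup|\D v|\le C(\sup|v|)^{1/3}\|v\|_r^{2/3}$.

These norms involve no regularity in time. Accordingly, we use the following form of the interior Schauder estimates, always in the \emph{fast time} $s=t/\e$.

\begin{lem}[\cite{Bra69}]\label{lem:brandt}
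Let $u$ be a classical solution to a uniformly parabolic equation $\partial_su=A:D^2u+\beta\cdot\D u+F$ in $B_2\times(-1,0]$, with $A(\cdot,s)$ and $\beta(\cdot,s)$ bounded in $C^{0,1/2}(B_2)$. Then
\[
\|u(\cdot,0)\|_{C^{2,1/2}(B_1)}\le C\Big(\sup|u|+\sup_s\|F(\cdot,s)\|_{C^{0,1/2}(B_2)}\Big),
\]
where $C$ depends only on $n$, the ellipticity and the above bounds.
\end{lem}

\subsection{Weak solutions and the hodograph transform}

\begin{defi}\label{def:sol}
A solution to \eqref{eq:p} is a continuous function $p\ge0$ with $\D p^{1+\e}\in L^2_{\rm loc}$ such that
\begin{equation}\label{eq:weak}
\iint\Big(p^\e\partial_t\varphi+\frac{p^{1+\e}}{1+\e}\Delta\varphi+p^\e G(p)\varphi\Big)dx\,dt=0\quad\text{for every }\varphi\in C_c^\infty.
\end{equation}
\end{defi}

We use the following standard facts for fixed $\e$, see \cite{Vaz07,Ott96}. Solutions are smooth where positive. Bounded weak sub- and supersolutions which are ordered on the parabolic boundary of a cylinder are ordered inside. The Cauchy problem with bounded, compactly supported data has a unique solution, which is continuous for $t>0$ and obeys the comparison principle.

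Our barriers have the form $\Phi=q_+$, where $q\in C^1$, $\D q\neq0$ on $\{q=0\}$, and $D^2q$ is continuous in $\{q>0\}$. If $\cP[\Phi]\le0$ (resp.\ $\ge0$) in $\{q>0\}$, then $\Phi$ is a weak subsolution (resp.\ supersolution), because $\Phi^\e$ and $\Phi^\e\D\Phi$ vanish on $\{q=0\}$.Let $p$ satisfy \eqref{eq:flat} with $\delta\le1/2$. Its \emph{hodograph} is the set-valued map
\[
w(z,t):=\big\{x_n+t-y\ :\ (x,t)\in\overline{\{p>0\}},\ p(x,t)=y\big\},\qquad(z,t)\in Q_1 .
\]
It has closed graph and nonempty values, and $|w|\le\delta$. Inequalities for set-valued maps are meant to hold for all their values. Since $p=0$ at $x_n=-3$ and $p>1$ at $x_n=3$, for $y>0$ we have
\begin{equation}\label{eq:level}
p(x,t)<y\ \text{ if }x_n<y-t+\min w(z,t),\qquad p(x,t)>y\ \text{ if }x_n>y-t+\max w(z,t).
\end{equation}

Let $P_0=(x_0',0,t_0)\in\partial^0Q_{1/2}$, $c_0\in w(P_0)$, $X_0:=(x_0',c_0-t_0,t_0)$ and $r\le1/2$. The \emph{rescaling} $r^{-1}p(X_0+r\,\cdot)$ is defined on a set containing $\mathcal C$, and solves \eqref{eq:p} with the same $\e$ and with growth rate $rG(r\,\cdot)$. Its hodograph is $r^{-1}(w(P_0+r\,\cdot)-c_0)$, and it still satisfies \eqref{eq:level}. Below, the word hodograph refers to $p$ or to any of these rescalings.

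Given $\phi(z,t)$ with $|\D\phi|<1$, define $\Phi(x,t)$ by $\Phi(x',y-t+\phi(z,t),t)=y$, and by $\Phi=0$ for $x_n<\phi(x',0,t)-t$. We call $\Phi$ the \emph{pressure of} $\phi$. The chain rule gives $-(1+\partial_y\phi)\cP[\Phi]=\cN[\phi]$, where
\begin{gather*}
\cN[\phi]:=\e\big(\partial_t\phi-\cB(\D\phi)\big)-y\big(\cA(\D\phi):D^2\phi-G(y)(1+\partial_y\phi)\big),\\
\cB(\D\phi):=\frac{\partial_y\phi-|\D'\phi|^2}{1+\partial_y\phi},\qquad\cA(\D\phi):D^2\phi:=\Delta'\phi+\partial_y\big[\cB(\D\phi)\big].
\end{gather*}
Note that $\cA(0)=I$, $\cB(0)=0$ and $D\cB(0)=e_n$. For $G=0$, the linearization of $\cN$ at $0$ is
\[
\cL v:=\e(\partial_tv-\partial_yv)-y\Delta v,
\]
which is $y^{1-\e}$ times the operator in \eqref{eq:model}. It satisfies $\cL[v(r\,\cdot)]=r(\cL v)(r\,\cdot)$.

\subsection{Technical results}
A \emph{test function} is a function $\phi(z,t)$ of class $C^1$ up to $\{y=0\}$, with $D^2\phi$ continuous in $\{y>0\}$ and $y^{1/2}D^2\phi$ bounded. We set $yD^2\phi=0$ on $\{y=0\}$. We say that $\phi$ \emph{touches $w$ from above} at $(z_0,t_0)$, where $|z_0|,|t_0|<1$ and $y_0\ge0$, if $w\le\phi$ near this point and $\phi(z_0,t_0)\in w(z_0,t_0)$. Touching from below is defined in the same way.

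\begin{lem}\label{lem:touch}
If a test function $\phi$ touches a hodograph $w$ from above (resp.\ below) at a point where $|\D\phi|\le1/2$, then $\cN[\phi]\le0$ (resp.\ $\ge0$) at that point.
\end{lem}

\begin{proof}
Let $(z_0,t_0)$ be the contact point, $X_0:=(x_0',y_0-t_0+\phi(z_0,t_0),t_0)$, and let $\Phi$ be the pressure of $\phi$. Near $X_0$ we have $\Phi\le p$ (resp.\ $\Phi\ge p$). Where $p>0$, this follows from the definition of $w$. Where $p=0$, only the first case needs an argument: the highest zero of $p$ on a vertical line lies in $\overline{\{p>0\}}$, so all the zeros on that line satisfy $x_n\le\phi(x',0,t)-t$. If $y_0>0$, then $p$ is smooth near $X_0$ and the claim follows.

Let $y_0=0$, and suppose that $\pm\cN[\phi](z_0,t_0)>0$, the upper sign referring to a contact from above. Set
\[
\tilde\phi:=\phi\pm(\kappa\omega-\kappa'),\qquad\omega:=|x'-x_0'|^2+y+(t-t_0)^2 .
\]
For small $\kappa>0$, we have $\pm\cN[\tilde\phi]>0$ near $(z_0,t_0)$. Hence, for all small $\kappa'>0$, the pressure $\tilde\Phi$ of $\tilde\phi$ is a subsolution (resp.\ supersolution) in a fixed cylinder centred at $X_0$. At a point where $\pm(\tilde\Phi-\Phi)>0$, we have $\kappa\omega<\kappa'$ with $y=\max\{\Phi,\tilde\Phi\}$. Such points tend to $X_0$ as $\kappa'\to0$. Therefore, for small $\kappa'$, the comparison principle yields $\tilde\Phi\le p$ (resp.\ $\tilde\Phi\ge p$) in the cylinder. In the first case $\tilde\Phi(X_0)>0=p(X_0)$. In the second one $\tilde\Phi$ vanishes near $X_0\in\overline{\{p>0\}}$. Both are impossible.
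\end{proof}

A \emph{profile} is a function $\ell(z,t)=\xi\cdot x'+a(t)y+b(t)$, with $\xi\in\R^{n-1}$ and $a,b\in C^1$.

\begin{defi}
Let $0<\delta\le\vartheta\le1/100$. A hodograph $w$, with growth rate $G$, is \emph{$(\delta,\vartheta)$-flat} with respect to a profile $\ell$ if $\|G\|_{C^1([0,1])}\le\delta^2$ and, in $Q_1$,
\[
|w-\ell|\le\delta,\qquad b'=\cB(\xi,a),\qquad\e|a'|\le\delta,\qquad|\xi|+|a|+|b|\le\vartheta .
\]
\end{defi}

In this situation we put $g(t):=-\e a'(t)/\delta$, so that $|g|\le1$. The pressure of $\ell$ is
\begin{equation}\label{eq:Pl}
\Pi=\frac{d_+}{1+a(t)},\quad d:=x_n+t-\xi\cdot x'-b(t),\qquad\text{and it solves \eqref{eq:p} with growth rate }\frac{\delta g(t)}{1+a(t)}.
\end{equation}
Moreover, with $A:=\cA(\D\ell+\delta\D\phi)$ and $\beta:=\int_0^1D\cB(\D\ell+\theta\delta\D\phi)\,d\theta$, we have
\begin{equation}\label{eq:linearize}
\delta^{-1}\cN[\ell+\delta\phi]=\e(\partial_t\phi-\beta\cdot\D\phi)-y\Big(A:D^2\phi+g-\delta^{-1}G(y)(1+a+\delta\partial_y\phi)\Big).
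\end{equation}

\begin{lem}\label{lem:int}
For every $\sigma\in(0,1/10)$ there are $\delta_\sigma,C_\sigma>0$ such that the following holds. If $w$ is $(\delta,\vartheta)$-flat and $\delta\le\delta_\sigma$, then $w$ is a smooth function on $Q_{3/4}\cap\{y\ge\sigma\}$, and on this set $\sup_t\|(w-\ell)(\cdot,t)\|_{C^{2,1/2}}\le C_\sigma\delta$.
\end{lem}

\begin{proof}
Fix $(z_0,t_0)\in Q_{7/8}$ with $y_0\ge\sigma/2$, and let $x_0:=(x_0',y_0-t_0+\ell(z_0,t_0))$. If $c$ and $\delta_\sigma$ are small, \eqref{eq:level} gives $|p-\Pi|\le2\delta$ and $\sigma/4\le p\le1$ in $\{|x-x_0|\le c\sigma,\ |t-t_0|\le c\sigma\e\}$. There, $u=p^{1+\e}/(1+\e)$ solves $\partial_su=p\Delta u+p^{1+\e}G(p)$, which is uniformly parabolic in the fast time. The Krylov--Safonov and Schauder estimates give $|D^2p|\le C_\sigma$ in a smaller cylinder. By interpolation, $|\D p-\D\Pi|\le C_\sigma\delta^{1/2}$, so $\partial_{x_n}p\ge1/2$ there.

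All the points of the vertical line through $x_0$ at which $p(\cdot,t_0)=y_0$ lie within distance $\delta$ of $x_0$. Hence $w$ is single-valued and smooth on $Q_{7/8}\cap\{y\ge\sigma/2\}$, with $|\D w|\le1/10$ and $|D^2w|\le C_\sigma$. By \eqref{eq:linearize}, $(w-\ell)/\delta$ solves a linear equation whose coefficients and right hand side are Lipschitz in $z$, with norms at most $C_\sigma$. Lemma \ref{lem:brandt} concludes the proof.
\end{proof}

\section{Blow-up analysis}

In this section we show that approximate solutions to $\cL v=yg(t)$ are close to a profile at small scales. The next definition covers both the linear and the nonlinear problem.

\begin{defi}\label{def:eta}
Let $\e\le\eta<1/10$, and let $v$ be a set-valued map on $Q_1$ with closed graph, nonempty values and $|v|\le1$. We call $v$ an \emph{$\eta$-solution} if there is a continuous $g(t)$, with $|g|\le1$, for which the following holds.
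\begin{itemize}
\item[(S1)] If a test function $\phi$ touches $v$ from above (upper sign) or from below (lower sign) at a point where $|\D\phi|\le1/\eta$, then at that point
\[
\pm\cL\phi\le\eta\e(1+|\D\phi|)+\eta y|D^2\phi|+2y^{1/2}.
\]
\item[(S2)] On $Q_{3/4}\cap\{y\ge\eta\}$, $v$ is a function, $\partial_tv$, $\D v$, $D^2v$ are continuous, and $|\cL v-yg|\le\eta$.
\item[(S3)] There is a measurable function $\bar v$ on $Q_{1/2}$, with $\min v\le\bar v\le\max v$ for $y>0$, such that
\[
\Big|\iint_{\{y>0\}}\e y^{\e-1}\bar v(\partial_t\varphi+\partial_y\varphi)+y^\e(\bar v\Delta\varphi+g\varphi)\Big|\le\eta\|\varphi\|_{C^3}
\]
for every $\varphi\in C_c^\infty(B_{1/2}\times(-1/2,1/2))$, where $B_{1/2}\subset\R^n$ is the full open ball.
\end{itemize}
\end{defi}

\subsection{Decay of the oscillation}

\begin{lem}\label{lem:osc}
There are $\gamma\in(0,1)$ and $C>0$ with the following property. Given $r_0>0$, if $\eta$ is small enough, every $\eta$-solution satisfies $\osc_{Q_r(P)}v\le Cr^\gamma$ for all $P\in\partial^0Q_{1/2}$ and $r\in[r_0,1/4]$.
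\end{lem}

\begin{proof}
By iteration, it suffices to find dimensional constants $\sigma,\kappa,c\in(0,1)$ such that
\begin{equation}\label{eq:decay}
\osc_{Q_{\sigma r/2}(P)}v\le(1-c)M,\qquad M:=\max\Big\{\osc_{Q_r(P)}v,\ r/\kappa\Big\}.
\end{equation}
We choose $\sigma$ first, then $\kappa$, and finally $\eta\le\sigma$.

\smallskip
\emph{Step 1. Rescaling.} Let $u:=(v(P+r\,\cdot)-\min_{Q_r(P)}v)/M$, so that $0\le u\le1$ in $Q_1$. For small $\eta$, (S2) gives $|\cL u|\le\kappa$ in $\{y\ge\sigma/2\}$. By (S1), if $\phi$ touches $u$ from below at a point where $|\D\phi|\le r/(M\eta)$, then
\begin{equation}\label{eq:visc}
\cL\phi\ge-\eta\e(1+|\D\phi|)-\eta y|D^2\phi|-2\kappa y^{1/2}.
\end{equation}
The map $1-u$ has the same properties.

Fix $\zeta\in C_c^\infty((1,2))$ with $\zeta\ge0$ and $\int\zeta=1$. Fix also a smooth $\omega(t)\in[0,1]$ with $\omega(-3\sigma)=0$, $\omega=1$ on $[-2\sigma,\sigma]$ and $|\omega'|\le2/\sigma$. For $t\in[-3\sigma,\sigma]$, define $\Gamma$ and $S$ by
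\[
\Gamma(t):=\omega(t)\int\zeta(s)\,u(e_n/2,t-\e s)\,ds,\qquad\sigma S'=\Gamma-S,\quad S(-3\sigma)=0.
\]
Then $0\le\Gamma,S\le1$ and $\e(|\Gamma'|+|S'|)\le C$, with $C$ independent of $\sigma$. Replacing $u$ by $1-u$ if necessary, we may assume that $\int_{-2\sigma}^{-\sigma}\Gamma\ge\sigma/2$. Consequently, $S\ge e^{-3}/2>0.024$ on $[-\sigma,\sigma]$. The interior Harnack inequality in the fast time gives $c_1,C_1>0$, depending on $n$ and $\sigma$, such that
\begin{equation}\label{eq:harnack}
u(x',\sigma,t)\ge c_1\Gamma(t)-C_1\kappa\quad\text{for }|x'|\le1/2.
\end{equation}

\emph{Step 2. The barrier.} In $D:=\{|x'|\le1/2,\ 0\le y\le\sigma,\ -3\sigma\le t<\sigma\}$, and with $\theta:=10^{-3}$, let
\[
\phi_0:=S+(\Gamma-S)\frac y\sigma,\qquad\phi_1:=4|x'|^2+\theta\Big(5+\frac t\sigma-\Big(\frac y\sigma\Big)^{3/2}\Big),\qquad\phi:=c_1(\phi_0-\phi_1).
\]
We compute
\[
\cL\phi_0=\e(\Gamma'-S')\frac y\sigma\le C\sigma^{-1/2}y^{1/2},\qquad\cL\phi_1\ge\frac{\theta\e}\sigma+\frac34\theta\sigma^{-3/2}y^{1/2}-8ny .
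\]
Thus we can fix $\sigma\le\theta$ so small that $\cL\phi\le-c_1(\e+y^{1/2})$. We have $\phi<0\le u$ on $\{t=-3\sigma\}$ and on $\{|x'|=1/2\}$. By \eqref{eq:harnack}, also $\phi<u$ on $\{y=\sigma\}$, provided that $C_1\kappa<c_1\theta$.

Suppose that $\phi$ exceeds some value of $u$ in $D$. Then, for small $\kappa'>0$, the difference $\phi-\kappa'/(\sigma-t)-u$ has a positive maximum on the graph of $u$, attained away from these three faces. At the maximum point, \eqref{eq:visc} holds for $\phi-\kappa'/(\sigma-t)$, and hence for $\phi$. Since $|\D\phi|+y^{1/2}|D^2\phi|\le C$, this gives $c_1\le C\eta+2\kappa$, which is false for small $\kappa$ and $\eta$. So $u\ge\phi$ in $D$.

In $Q_{\sigma/2}$ we have $\phi_0\ge S/2\ge0.012$ and $\phi_1\le\sigma^2+6\theta\le0.007$. Hence $u\ge c_1/200$ there, which proves \eqref{eq:decay}.
\end{proof}

\subsection{Approximation by profiles}

\begin{pro}\label{pro:blow}
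There is $C_0>0$ with the following property. For every $r\in(0,1/8]$ there is $\eta>0$ such that every $\eta$-solution $v$ admits a profile $\ell$ satisfying, in $Q_r$,
\[
|v-\ell|\le C_0r^2,\qquad b'=a,\qquad|\xi|+|a|+\e|a'|\le C_0 .
\]
\end{pro}

\begin{proof}
Fix $r$, and let $v_k$ be $\eta_k$-solutions, with data $\e_k,g_k,\bar v_k$ and $\e_k\le\eta_k\to0$. Arguing by contradiction, it is enough to construct the profile for large $k$ along a subsequence. All the constants below are independent of $r$ and of the sequence.

By Lemma \ref{lem:osc} and the Arzel\`a--Ascoli argument, along a subsequence there is $v^0\in C^{0,\gamma}(\partial^0Q_{1/2})$ such that
\begin{equation}\label{eq:trace}
|v_k(z,t)-v^0(x',t)|\le Cy^\gamma+o(1)\quad\text{uniformly in }Q_{1/2}.
\end{equation}
We may also assume that $\bar v_k\rightharpoonup v$ and $g_k\rightharpoonup g$ weakly$^*$ in $L^\infty$.

\smallskip
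\emph{Step 1. The slow limit.} The measures $\e_ky^{\e_k-1}dy$ on $(0,1)$ converge to the Dirac mass at $0$. By \eqref{eq:trace} and (S3), the function $u:=v+g(t)y^2/2$ satisfies $|u-v^0|\le Cy^\gamma$ and
\[
\iint_{\{y=0\}}v^0(\partial_t\varphi+\partial_y\varphi)+\iint_{\{y>0\}}u\,\Delta\varphi=0 .
\]
Let $\tilde u$ be a mollification of $u$ in the variables $(x',t)$. Since $\partial_y^2\tilde u=-\Delta'\tilde u$, it is smooth up to $\{y=0\}$, and its trace is the mollification of $v^0$. Green's formula then gives
\[
\Delta\tilde u=0\ \text{ in }\{y>0\},\qquad\partial_t\tilde u=\partial_y\tilde u\ \text{ on }\{y=0\}.
\]
Let $\zeta=\zeta_1(z)\zeta_2(t)$ be a cut-off function. Testing with $\zeta^2\tilde u$, we find
\[
\frac12\frac d{dt}\int_{\{y=0\}}\zeta^2\tilde u^2+\int|\D(\zeta\tilde u)|^2=\int\tilde u^2|\D\zeta|^2+\int_{\{y=0\}}\zeta\,\partial_t\zeta\,\tilde u^2 .
\]
The last term equals $-2\int\partial_t\zeta\,\tilde u\,\partial_y(\zeta\tilde u)$. Therefore,
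\[
\sup_t\int_{\{y=0\}}\zeta^2\tilde u^2+\iint|\D(\zeta\tilde u)|^2\le C\iint\tilde u^2\big(|\D\zeta|^2+|\partial_t\zeta|^2\big).
\]
We iterate this inequality on the derivatives in $x'$, which solve the same problem. By the Sobolev embedding, all these derivatives are bounded on $\partial^0Q_{2/5}$. Boundary estimates for bounded harmonic functions then give $|D^j_z\tilde u|\le C_j$ in $Q_{1/3}$, for every $j$. Using the boundary condition and removing the mollification, we obtain, almost everywhere in $Q_{1/3}$,
\begin{equation}\label{eq:slow}
|D_{x'}^jv^0|+|\partial_tD^j_{x'}v^0|\le C_j,\qquad\Big|\frac{v(z,t)-v^0(x',t)}y-\partial_tv^0(0,t)\Big|\le C|z| .
\end{equation}

\emph{Step 2. The fast limits.} Let $t_k\to t_*$ be any convergent sequence in $[-r,r]$, and set $V_k(z,s):=v_k(z,t_k+\e_ks)$. By (S2), interior H\"older estimates and \eqref{eq:trace}, a subsequence converges uniformly on $B_{1/3}^+\times[-1,1]$ to a function $V$ with
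\[
\partial_sV=y\big(\Delta V+\tilde g(s)\big)\ \text{ in }\{y>0\},\qquad|\tilde g|\le1,\qquad|V-v^0(x',t_*)|\le Cy^\gamma,
\]
the equation being satisfied in the sense of distributions. We claim that
\begin{equation}\label{eq:fast}
V=v^0(x',t_*)+y\,Y(z,s),\qquad\|Y\|_{C^{0,1}(B^+_{1/8}\times[-1/2,1/2])}\le C .
\end{equation}
Let $H(z)$ be the Poisson extension of a cut-off of $v^0(\cdot,t_*)$, so that $H=v^0(\cdot,t_*)$ on $\{|x'|\le1/4,\ y=0\}$. By \eqref{eq:slow}, $\|H\|_{C^2(B_{1/4}^+)}\le C$. The quotient
\[
Z:=\frac{V-H}y-\int_0^s\tilde g
\]
satisfies $|Z|\le Cy^{\gamma-1}$ and $\partial_sZ=y\Delta Z+2\partial_yZ$ in $B_{1/4}^+\cap\{y>0\}$. Write $y=|\upsilon|^2/4$ with $\upsilon\in\R^4$. Then
\[
\partial_sZ=\Delta_\upsilon Z+\tfrac14|\upsilon|^2\Delta'Z\quad\text{for }\upsilon\ne0 .
\]
This equation holds across $\{\upsilon=0\}$ in the sense of distributions. Indeed, $|Z|\le C|\upsilon|^{2\gamma-2}$, so cutting off the set $\{|\upsilon|\le\kappa\}$ produces an error $O(\kappa^{2\gamma})$. The fields $\partial_s$, $\partial_{\upsilon_j}$, $\upsilon_j\partial_{x_i}$ and their commutators span the whole space, so the operator is hypoelliptic \cite{Hor67}. By the closed graph theorem, the interior $C^2$ norms of $Z$ are controlled by its $L^1$ norm. As $Z$ is radial in $\upsilon$, we have $|\partial_yZ|\le2\sup|D^2_\upsilon Z|$, and \eqref{eq:fast} follows.

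\smallskip
\emph{Step 3. The profile.} Fix $\psi\in C_c^\infty(\{|z|<1,\ y>1/2,\ |s|<1\})$ with $\psi\ge0$ and $\iint\psi=1$. Let $\psi_r:=r^{-n-1}\psi(\cdot/r)$ and
\[
a_k(t):=\iint\psi_r(z,s)\frac{v_k(z,t+\e_ks)-v^0(x',t+\e_ks)}y\,dz\,ds .
\]
Along any subsequence as in Step 2, we have $a_k(t_k)\to\iint\psi_rY$ and $\e_ka_k'(t_k)\to-\iint\partial_s\psi_r\,Y=\iint\psi_r\,\partial_sY$. Since the times $t_k$ are arbitrary, \eqref{eq:fast} shows that, for large $k$,
\begin{equation}\label{eq:ak}
|a_k|+\e_k|a_k'|\le C,\qquad|v_k-v^0-a_k(t)y|\le Cr^2\quad\text{in }Q_r .
\end{equation}
Next, let $b_k(t):=v^0(0,0)+\int_0^ta_k$. By weak$^*$ convergence and the second estimate in \eqref{eq:slow},
\[
b_k(t)\to v^0(0,0)+\int_0^t\!\!\iint\psi_r(z,s)\frac{v(z,\tau)-v^0(x',\tau)}y\,dz\,ds\,d\tau=v^0(0,t)+O(r^2)
\]
for $|t|\le r$. The convergence is uniform, because the $b_k$ are uniformly Lipschitz. Finally, with $\xi:=\D'v^0(0,0)$, the first estimate in \eqref{eq:slow} gives $|v^0(x',t)-v^0(0,t)-\xi\cdot x'|\le Cr^2$ on $\partial^0Q_r$. Together with \eqref{eq:ak}, this shows that $\xi\cdot x'+a_ky+b_k$ is the required profile.
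\end{proof}

From now on we fix $\bar r\in(0,1/8]$ with $4(1+C_0)\bar r^{1/2}\le1$. We denote by $\bar\eta$ the corresponding value of $\eta$, we set $\e_0:=\bar\eta$, and we assume that $\e\le\e_0$.

\section{$C^{1,1/2}$ regularity}

We now iterate Proposition \ref{pro:blow}, first for linear equations and then for the hodograph.

\subsection{A priori estimates}

\begin{teo}\label{teo:lin}
There is $\eta_0>0$ such that the following holds. Let $1/20\le r'<r\le1$, and let $v\in X_r$ solve
\begin{equation}\label{eq:lin}
\e(\partial_tv-\beta\cdot\D v-h)=y\,(A:D^2v+E\cdot\D v+F)\quad\text{in }Q_r\cap\{y>0\},
\end{equation}
where $|A-I|_r+|\beta-e_n|_r+\langle E\rangle_r\le\eta_0$. Then
\[
\|v\|_{r'}\le C(n,r,r')\Big(\sup_{Q_r}|v|+|h|_r+\langle F\rangle_r\Big).
\]
\end{teo}

\begin{proof}
\emph{Step 1. Constant coefficients and compact support.} Assume that $\cL v=\e h+yF$, and that $v,h,F$ vanish near $\{|z|=r\}\cup\{|t|=r\}$. We extend them by zero. We normalize so that $\sup|v|+|h|_r+\langle F\rangle_r\le\kappa$, where $\kappa$ is a small dimensional constant, and we prove that $\|v\|_r\le C$.

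Fix a point of $\{y=0\}$ and translate it to the origin. Subtracting $\int_0^th(0,\tau)\,d\tau$ from $v$, we may assume that $h(0,t)=0$. We claim that there are profiles $\ell_k$, with $\ell_0=0$ and $|\D\ell_k|\le C$, such that $v_k:=\bar r^{-3k/2}(v-\ell_k)(\bar r^k\cdot)$ satisfies
\begin{equation}\label{eq:vk}
|v_k|\le1,\qquad\cL v_k=yg_k(t)+\e h_k+yF_k,\qquad|g_k|\le1\quad\text{in }Q_1 .
\end{equation}
Here $h_k:=\bar r^{-k/2}h(\bar r^k\cdot)$ and $F_k:=\bar r^{k/2}F(\bar r^k\cdot)$, so that $|h_k|_1+\langle F_k\rangle_1\le C\kappa$.

If \eqref{eq:vk} holds and $\kappa$ is small, then $v_k$ is an $\bar\eta$-solution. Indeed, (S2) is clear, and so is (S1) at points with $y>0$. By the equation, $v_k$ is $C^1$ up to $\{y=0\}$, where $\partial_tv_k=\partial_yv_k+h_k$. This gives (S1) on $\{y=0\}$. Multiplying the equation by $y^{\e-1}\varphi$ and integrating by parts gives (S3).

Let $\ell$ be the profile given by Proposition \ref{pro:blow}. Since $\cL\ell=\e a'y$, the function $v_{k+1}:=\bar r^{-3/2}(v_k-\ell)(\bar r\,\cdot)$ satisfies \eqref{eq:vk} with $g_{k+1}:=\bar r^{1/2}(g_k-\e a')(\bar r\,\cdot)$. Moreover, $|\D\ell_{k+1}-\D\ell_k|\le C_0\bar r^{k/2}$. This proves the claim.

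Given $y\in(0,1/2]$, choose $k$ with $y\bar r^{-k}\in[\bar r/2,1/2]$ and apply Lemma \ref{lem:brandt} to $v_k$. At time $0$ and in the ball $B_{y/4}(ye_n)$, we obtain
\begin{equation}\label{eq:whitney}
|\D v|\le C,\qquad|D^2v|\le Cy^{-1/2},\qquad[D^2v]_{C^{0,1/2}}\le Cy^{-1}.
\end{equation}
For $y\ge1/2$, we apply Lemma \ref{lem:brandt} directly. As the base point was arbitrary, \eqref{eq:interp} gives $\|v\|_r\le C$.

\smallskip
\emph{Step 2. Variable coefficients and compact support.} We apply Step 1 with the data $h+(\beta-e_n)\cdot\D v$ and $F+(A-I):D^2v+E\cdot\D v$. The additional terms contribute at most $C\eta_0\|v\|_r$, which is absorbed if $\eta_0$ is small.

\smallskip
\emph{Step 3. Localization.} Let $r'\le r_1<r_2\le r$, and let $\zeta$ be a cut-off function between $Q_{r_1}$ and $Q_{r_2}$. Then $\zeta v$ solves \eqref{eq:lin} with the data
\[
\zeta h+v(\partial_t\zeta-\beta\cdot\D\zeta),\qquad\zeta F-(A+A^T)\D\zeta\cdot\D v-v(A:D^2\zeta+E\cdot\D\zeta).
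\]
By Step 2, \eqref{eq:interp} and Young's inequality, there is an absolute constant $N$ such that
\[
\|v\|_{r_1}\le\tfrac12\|v\|_{r_2}+C(r_2-r_1)^{-N}\big(\sup|v|+|h|_r+\langle F\rangle_r\big).
\]
Since $\|v\|_r<\infty$, the usual iteration on the radii removes the first term on the right.
\end{proof}

\subsection{Improvement of flatness}

\begin{lem}\label{lem:eta}
There is $\vartheta>0$ such that, if a hodograph $w$ is $(\delta,\vartheta)$-flat with respect to $\ell$, then $v:=(w-\ell)/\delta$ is an $\bar\eta$-solution.
\end{lem}

\begin{proof}
We take $g=-\e a'/\delta$. If $|\D\phi|\le1/\bar\eta$, then in \eqref{eq:linearize} we have $|A-I|+|\beta-e_n|\le C\vartheta/\bar\eta$ and $\delta^{-1}|G|\le\vartheta$. Thus (S1) follows from Lemma \ref{lem:touch} for small $\vartheta$. Similarly, (S2) follows from \eqref{eq:linearize} and Lemma \ref{lem:int} with $\sigma=\bar\eta$.

We turn to (S3). Let $\Pi$ and $d$ be as in \eqref{eq:Pl}, and set $\tilde\varphi(x,t):=\varphi(x',d(x,t),t)$. On the support of $\tilde\varphi$ we have $p,\Pi<3/5$, by \eqref{eq:level}. For $|x'|,|t|\le1/2$ and $0<y<3/5$, define
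\[
\Xi(x,t,y):=\chi_{\{\Pi(x,t)>y\}}-\chi_{\{p(x,t)>y\}},\qquad\bar v(x',y,t):=\frac1\delta\int\Xi(x,t,y)\,dx_n .
\]
By \eqref{eq:level}, $\Xi$ vanishes unless $|d-(1+a)y|\le\delta$, and $\min v\le\bar v\le\max v$. On the support of $\tilde\varphi$,
\[
\Pi^\e-p^\e=\int_0^{3/5}\e y^{\e-1}\,\Xi\,dy,\qquad\frac{\Pi^{1+\e}-p^{1+\e}}{1+\e}=\int_0^{3/5}y^\e\,\Xi\,dy .
\]
We test the equations of $\Pi$ and $p$ with $\tilde\varphi$, subtract, and divide by $\delta$. This gives
\[
\frac1\delta\iiint\Xi\,\big(\e y^{\e-1}\partial_t\tilde\varphi+y^\e\Delta\tilde\varphi\big)\,dx\,dy\,dt+\iint\frac{g\,\Pi^\e}{1+a}\,\tilde\varphi\,dx\,dt=O(\delta)\sup|\varphi| .
\]
Where $\Xi\ne0$, we have $|d-y|\le2\vartheta$. Since also $|\xi|+|b'|\le C\vartheta$, at such points
\[
|\partial_t\tilde\varphi(x,t)-(\partial_t\varphi+\partial_y\varphi)(x',y,t)|+|\Delta\tilde\varphi(x,t)-\Delta\varphi(x',y,t)|\le C\vartheta\|\varphi\|_{C^3}.
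\]
The large quantity $a'$ does not appear here, because $d$ does not involve $a$. Furthermore, $\int|\Xi|\,dx_n\le2\delta$ and $\int_0^1\e y^{\e-1}dy=1$. In the second integral, the substitution $d=(1+a)y$ gives $\iint y^\e g\varphi+O(\vartheta)\|\varphi\|_{C^1}$. Hence (S3) holds with $C\vartheta$ in place of $\eta$.
\end{proof}

\begin{pro}\label{pro:C1}
Under the assumptions of Theorem \ref{teo:main}, and if $\delta_0$ is small, the hodograph $w$ of $p$ is a continuous function on $Q_{1/4}$. It is smooth and satisfies $\cN[w]=0$ for $y>0$, and $\|w\|_{1/4}\le C\delta$.
\end{pro}

\begin{proof}
Let $P_0\in\partial^0Q_{1/2}$ and $c_0\in w(P_0)$. Set
\[
r_k:=\bar r^k/2,\qquad\delta_k:=4\delta\bar r^{k/2},\qquad w_k:=r_k^{-1}\big(w(P_0+r_k\,\cdot)-c_0\big).
\]
We claim that $w_k$ is $(\delta_k,\vartheta)$-flat with respect to a profile $\ell_k$ with $|\xi_k|+|a_k|\le C_0\sum_{j<k}\delta_j$. Here $\vartheta$ is the constant of Lemma \ref{lem:eta}, possibly decreased, and $\delta$ is much smaller than $\vartheta$. The growth rate of $w_k$ has $C^1$ norm at most $r_k\delta^2\le\delta_k^2$, as required. For $k=0$ we take $\ell_0=0$.

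Assume the claim for $k$. By Lemma \ref{lem:eta}, Proposition \ref{pro:blow} applies to $(w_k-\ell_k)/\delta_k$ and provides a profile with coefficients $\xi,a,b$. Define $\tilde\ell$ on $Q_{\bar r}$ by
\[
\tilde\xi:=\xi_k+\delta_k\xi,\qquad\tilde a:=a_k+\delta_ka,\qquad\tilde b':=\cB(\tilde\xi,\tilde a),\qquad\tilde b(0):=b_k(0)+\delta_kb(0).
\]
Since $D\cB(0)=e_n$ and $b'=a$, we have $|\tilde b'-b_k'-\delta_kb'|\le C\vartheta\delta_k$. Therefore, for small $\vartheta$,
\[
|w_k-\tilde\ell|\le(C_0\bar r^2+C\vartheta\bar r)\delta_k\le\bar r\delta_{k+1},\qquad\bar r\e|\tilde a'|\le(1+C_0)\bar r\delta_k\le\delta_{k+1}\quad\text{in }Q_{\bar r}.
\]
We set $\ell_{k+1}:=\bar r^{-1}\tilde\ell(\bar r\,\cdot)$. As $0\in w_{k+1}(0,0)$, we have $|b_{k+1}(0)|\le\delta_{k+1}$. So $|\xi_{k+1}|+|a_{k+1}|+|b_{k+1}|\le C\delta\le\vartheta$, and the claim follows.

The set $w(P_0)$ has diameter at most $2r_k\delta_k$ for every $k$, so it is a single point. Lemma \ref{lem:int} with $\sigma=\bar r/4$, applied to each $w_k$, shows that $w$ is a smooth function in $Q_{1/4}\cap\{y>0\}$. It also gives the bounds \eqref{eq:whitney} for $w/\delta$ above each point $P_0$. Since the graph of $w$ is closed, $w$ is continuous, and \eqref{eq:interp} completes the proof.
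\end{proof}

\section{$C^k$ regularity}\label{sec:high}

In this section we prove the main theorem. We first observe that, if $w_1,w_2\in X_r$ have small gradients, $v:=w_1-w_2$ and $w^\theta:=w_2+\theta v$, then
\begin{equation}\label{eq:diff}
\cN[w_1]-\cN[w_2]=\e(\partial_tv-\beta\cdot\D v)-y(A:D^2v+E\cdot\D v),
\end{equation}
where
\[
A=\cA(\D w_1),\qquad\beta=\int_0^1D\cB(\D w^\theta)\,d\theta,\qquad E_i=\int_0^1\partial_i\cA(\D w^\theta):D^2w_2\,d\theta-G(y)\,e_n\cdot e_i .
\]
These coefficients satisfy the assumption of Theorem \ref{teo:lin} if $\|w_1\|_r+\|w_2\|_r+\|G\|_{C^1([0,1])}$ is smaller than a dimensional constant.

\begin{proof}[Proof of Theorem \ref{teo:main}]
By Proposition \ref{pro:C1}, each vertical line with $|x'|,|t|\le1/4$ meets $\partial\{p>0\}$ exactly once, at the height $f(x',t):=w(x',0,t)-t$. Thus $\{p>0\}=\{x_n>f\}$ there. It remains to estimate the derivatives of $w$.

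\smallskip
\emph{Step 1. Tangential derivatives.} Let $T$ denote any of $\partial_{x_1},\dots,\partial_{x_{n-1}},\e\partial_t$, and let $T^\nu$ be a product of $|\nu|$ such operators. We show by induction that
\begin{equation}\label{eq:tang}
\|T^\nu w\|_r\le C(n,\nu,r)\quad\text{for every }r\in[1/8,1/4).
\end{equation}
Proposition \ref{pro:C1} and the equation $\cN[w]=0$ give $|Tw|\le C$. Hence the difference quotients of $w$ along $T$ are uniformly bounded, and each of them belongs to $X_r$. By \eqref{eq:diff}, they solve \eqref{eq:lin} with $h=F=0$. If $\delta_0$ is small, Theorem \ref{teo:lin} applies and gives \eqref{eq:tang} for $|\nu|=1$.

Assume \eqref{eq:tang} up to the order $|\nu|\ge1$, and let $U:=T^\nu w$. Differentiating $\cN[w]=0$ in $\{y>0\}$, we see that $U$ solves \eqref{eq:lin} with the coefficients of \eqref{eq:diff} for $w_1=w_2=w$, and with certain data $h_\nu,F_\nu$. The datum $h_\nu$ is a sum of products of a smooth function of $\D w$ and of factors $\D T^{\nu'}w$, with $|\nu'|<|\nu|$. The terms of $F_\nu$ have the same form, with one further factor $D^2T^{\nu'}w$, $|\nu'|<|\nu|$. By the inductive assumption,
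\[
|TA|_r+|T\beta|_r+\langle TE\rangle_r+|Th_\nu|_r+\langle TF_\nu\rangle_r\le C,
\]
and, using the equation, $|TU|\le C$. A difference quotient along $T$ is an average of translates of the corresponding derivative. So the difference quotients of $U$ are uniformly bounded, and they solve \eqref{eq:lin} with the same coefficients and with uniformly bounded data. Theorem \ref{teo:lin} yields \eqref{eq:tang} for $TU$. The coefficients do not depend on $\nu$, so no further restriction on $\delta_0$ is needed.

Letting $y\to0$ in the equation, we find
\begin{equation}\label{eq:vel}
\partial_tw=\cB(\D w)\quad\text{on }\{y=0\}.
\end{equation}
Together with \eqref{eq:tang}, this proves \eqref{eq:main}.

\smallskip
\emph{Step 2. Normal derivatives.} We integrate in $y$, as in \cite{AFV25}. Let $q:=\cB(\D w)$ and $q^0:=q(x',0,t)$. By \eqref{eq:vel}, the equation $\cN[w]=0$ can be written as
\[
\partial_y\big(y^\e(q-q^0)\big)=y^\e H,\qquad H:=\int_0^1(\partial_y\,\e\partial_tw)(x',\theta y,t)\,d\theta-\Delta'w+G(y)(1+\partial_yw).
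\]
Consequently,
\[
\partial_yq=H-\e\int_0^1\theta^\e H(x',\theta y,t)\,d\theta,\qquad\partial_yw=\frac{q+|\D'w|^2}{1-q}.
\]
Say that a function $u$ has order $J$ if $\partial_y^jT^\nu u$ is bounded in $Q_{1/8}$, independently of $\e$, for all $\nu$ and all $j\le J$. By Step 1, $w$ has order $1$. If $w$ has order $J\ge1$, then $H$ has order $J-1$. So $q$ and $\partial_yw$ have order $J$, and $w$ has order $J+1$. This proves \eqref{eq:main2}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:zoom}]
Let $r':=r\min\{1/4,\lambda\}$. The function
\begin{equation}\label{eq:dil}
(\lambda r')^{-1}p_\e(r'x,r't/\lambda)
\end{equation}
solves \eqref{eq:p} with growth rate $\lambda^{-1}r'G(\lambda r'\,\cdot)$, and satisfies \eqref{eq:flat} with $\delta r/r'$ in place of $\delta$. We choose $\delta$ so that $\delta r/r'=\delta_0$, then we take $r$ small, and we apply Theorem \ref{teo:main}.
\end{proof}

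\section{Convergence near regular points}

This section contains the proof of Theorem \ref{teo:reg}. We rely on two results on the obstacle problem $\Delta U=c(x)\chi_{\{U>0\}}$, $U\ge0$.
\begin{itemize}
\item[(O1)] (\cite{Caf98,Bla01}) If $\|c-1\|_{C^{0,1/3}(B_1)}$ and $\|U-\frac12(x_n)_+^2\|_{L^\infty(B_1)}$ are small enough, then in $B_{1/2}$ the set $\{U>0\}$ is the supergraph, in the direction $e_n$, of a function with $C^{1,\alpha}$ norm at most $C$. All the constants, including $\alpha\in(0,1)$, are dimensional.
\item[(O2)] (\cite[Theorem 1.1]{FRS20}) Let $n\le4$, $c\equiv1$, and let $U(\cdot,t)$ be a continuous, nondecreasing family of solutions in a ball $B$. Suppose that, for each $t$ and each compact set $K\subset\partial B\cap\{U(\cdot,t)>0\}$, there is $c_K>0$ with $U(\cdot,t')-U(\cdot,t)\ge c_K(t'-t)$ on $K$ for $t'>t$. Then, for almost every $t$, all the free boundary points of $U(\cdot,t)$ are regular.
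\end{itemize}
The first two steps below recover, in the form we need, facts on the limit which go back to \cite{PQV14,MPQ17,TZ24}.

\begin{proof}[Proof of Theorem \ref{teo:reg}]
We work on a bounded time interval, and constants may depend on the data.

\smallskip
\emph{Step 1. The limit.} For large $R$, the function $\frac1{2n}(R^2e^{2t/n}-|x|^2)_+$ is a supersolution above $p^0$. So the $p_\e$ are uniformly bounded, with uniformly bounded supports. Comparison with the largest zero of $G$, if there is one, gives $G(p_\e)\ge0$. Hence $\theta p_\e(x,\theta t)$ is a supersolution for every $\theta>1$ and, as in \cite{BC81},
\begin{equation}\label{eq:BC}
t\mapsto t\,p_\e(x,t)\quad\text{is nondecreasing}.
\end{equation}
Let $W_\e:=(1+\e)^{-1}\int_0^te^{-s}p_\e^{1+\e}\,ds$. Integrating \eqref{eq:pme} in time, we get
\begin{equation}\label{eq:We}
\Delta W_\e=e^{-t}\rho_\e(t)-\rho_\e(0)+J_\e,\qquad J_\e:=\int_0^te^{-s}\rho_\e\big(1-G(p_\e)\big)\,ds\ge0 .
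\end{equation}
Thus the $W_\e$ are uniformly Lipschitz, and a subsequence converges uniformly to some $W$. The functions $\int_0^te^{-s}p_\e\,ds$ have the same limit. By \eqref{eq:BC}, they are convex in the variable $\tau$ given by $d\tau=e^{-t}dt/t$, and so is $W$. Therefore the one-sided derivatives $p^\pm:=e^t\partial_t^\pm W$ exist for $t>0$, $p^+$ is upper semicontinuous, $p^-$ is lower semicontinuous, and
\begin{equation}\label{eq:relax}
p^-(X)\le\liminf p_\e(X_\e)\le\limsup p_\e(X_\e)\le p^+(X)\quad\text{whenever }X_\e\to X=(x,t),\ t>0.
\end{equation}
In particular, $J_\e\to J:=\int_0^te^{-s}(1-G(p^+))\,ds$ pointwise, and $0\le J\le CW$. Since $\int W\,dx$ is convex in $\tau$, there is a countable set $\mathcal T$ such that $p^+(\cdot,t)=p^-(\cdot,t)$ almost everywhere for each $t\notin\mathcal T$.

\smallskip
\emph{Step 2. The obstacle problem and the supports.} By \eqref{eq:BC} and the uniform bound, $p_\e(x,s)\le C(p_\e(x,t)/s)^{1/2}$ for $s\le t$. Therefore,
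\begin{equation}\label{eq:lower}
p_\e\ge(W_\e/C)^2,\qquad\rho_\e\ge(W_\e/C)^{2\e}.
\end{equation}
So $\rho_\e\to1$ in $\Omega_t$, while $\rho_\e\le1+o(1)$ everywhere. It follows that $\Delta W\le e^{-t}-\chi_{\Omega_0}+J$, with equality in $\Omega_t$. As $W(\cdot,t)\ge0$ is $C^1$, the strong maximum principle and Hopf's lemma give $\overline{\Omega_0}\subset\Omega_t$. Outside $\overline{\Omega_0}$ we have
\begin{equation}\label{eq:obst}
\Delta W=e^{-t}\chi_{\Omega_t}+J=(e^{-t}+J)\chi_{\Omega_t}.
\end{equation}

The function $J$ is H\"older continuous in $x$. Indeed, let $d_h(x,s):=(W(x,s+h)-W(x,s))/h$, which is $C/h$-Lipschitz in $x$. The monotonicity of $tp^+$ gives $e^{-s}p^+\le d_h+C\min\{1,h/s\}$, while $\int_0^t(d_h-e^{-s}p^+)\,ds=O(h)$. Hence $\int_0^t|d_h-e^{-s}p^+|\,ds\le Ch^{1/2}$. Choosing $h=|x-\bar x|^{2/3}$, we obtain $|J(x,t)-J(\bar x,t)|\le C|x-\bar x|^{1/3}$.

Next, \eqref{eq:We} and \eqref{eq:lower} give $\Delta W_\e\ge cW_\e^{1/2}$ outside $\overline{\Omega_0}$. We compare with the supersolution $c'|x-\bar x|^4$. If $B_r(\bar x)$ does not meet $\overline{\Omega_0}$ and $W_\e\le c'r^4$ on its boundary, then $W_\e(\bar x,t)=0$. Consequently,
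\begin{equation}\label{eq:dead}
\text{if $K$ is compact and $K\cap\overline{\Omega_t}=\emptyset$, then $p_\e=0$ on $K\times(0,t]$ for small $\e$}.
\end{equation}

\emph{Step 3. Expansion at a regular point.} Let $t_0\notin\mathcal T$, and let $x_0=0$ be a regular point of $\partial\Omega_{t_0}$, with $e=e_n$. By \eqref{eq:obst} and the continuity of $W$, (O1) applies at a fixed small scale for all $t$ near $t_0$. So, in a neighbourhood of $(0,t_0)$ which we shrink when needed, $\Omega_t=\{x_n>f(x',t)\}$ with $f(\cdot,t)$ bounded in $C^{1,\alpha}$. By \eqref{eq:obst}, $\chi_{\Omega_t}$ is weakly continuous in $t$. Hence $f$ and $\D'f$ are continuous, and both vanish at $(0,t_0)$.

For $t_1<t_2$, consider $d:=(W(\cdot,t_2)-W(\cdot,t_1))/(t_2-t_1)$. It satisfies $0\le d\le C$, it vanishes outside $\Omega_{t_2}$, and \eqref{eq:obst} gives
\[
\Delta d\ge-1,\qquad\Delta d=-\frac1{t_2-t_1}\int_{t_1}^{t_2}e^{-s}G(p^+)\,ds\quad\text{in }\Omega_{t_1}.
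\]
The boundary estimates in $C^{1,\alpha}$ domains yield $d\le C(x_n-f(x',t_2))_+$. Letting $t_2\downarrow t_1$ or $t_1\uparrow t_2$, we see that $p^\pm(\cdot,t)$ solve $-\Delta p^\pm=G(p^\pm)$ in $\Omega_t$ and vanish continuously on $\partial\Omega_t$. They are therefore bounded in $C^{1,\alpha}$ up to the boundary, and
\[
p^\pm=\Lambda^\pm(x,t)\,\big(x_n-f(x',t)\big)_+,\qquad\Lambda^\pm(\cdot,t)\text{ bounded in }C^{0,\alpha}.
\]
Since $t_0\notin\mathcal T$, we have $p^+(\cdot,t_0)=p^-(\cdot,t_0)$ near $0$. By semicontinuity, $p^\pm$ are continuous at all these points $(x,t_0)$, and so are $\Lambda^\pm$ if $x\in\Omega_{t_0}$. In view of the uniform H\"older bound, $\Lambda^\pm$ have a common limit $\lambda$ at $(0,t_0)$. As $G(p^\pm)\ge0$ and $G(0)=1$, Hopf's lemma in $C^{1,\alpha}$ domains gives $\lambda>0$.

Differentiating \eqref{eq:obst} in time, we obtain $\partial_t\chi_{\Omega_t}=\Delta p^++G(p^+)\chi_{\Omega_t}$. The right hand side is the surface measure on $\partial\Omega_t$ with density $|\D p^+|$. This means that $\partial_tf=-\Lambda^+(1+|\D'f|^2)$ in the sense of distributions. We conclude that
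\begin{equation}\label{eq:exp}
f=-\lambda(t-t_0)+o(|x'|+|t-t_0|),\qquad p^\pm=\lambda\big(x_n+\lambda(t-t_0)\big)_++o(|x|+|t-t_0|).
\end{equation}

\emph{Step 4. Conclusion.} Let $L:=x_n+\lambda(t-t_0)$ and $\delta>0$. Take $r$ small, and then $\e$ small. By \eqref{eq:exp}, \eqref{eq:relax} and \eqref{eq:dead}, for $|x|,|t-t_0|\le r$ we have
\[
|p_\e-\lambda L_+|\le\lambda\delta r/2,\qquad p_\e=0\ \text{ where }L\le-\delta r/2 .
\]
This implies \eqref{eq:zoom} around $(0,t_0)$, so Corollary \ref{cor:zoom} applies. By \eqref{eq:lower} and \eqref{eq:dead}, $f_\e\to f$ pointwise. The uniform bounds and the Arzel\`a--Ascoli theorem give (a).

If $G\equiv1$, then $J=0$, and $U:=e^tW$ solves $\Delta U=\chi_{\{U>0\}}$ outside $\overline{\Omega_0}$. Moreover, $U(\cdot,t')-U(\cdot,t)\ge(t'-t)U(\cdot,t)$ for $t'>t$. We apply (O2) in countably many balls covering $\R^n\setminus\overline{\Omega_0}$. For almost every $t$, all the points of $\partial\Omega_t$ are regular and $t\notin\mathcal T$. For such $t$, we cover $\partial\Omega_t$ by finitely many of the neighbourhoods in (a). By \eqref{eq:lower} and \eqref{eq:dead}, they contain the whole free boundary of $p_\e(\cdot,t)$ for small $\e$. This proves (b).
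\end{proof}

\section{Optimal rate of convergence}

In this last section we obtain the rate in the uniform norm by means of barriers, and we transfer it to the derivatives through Theorem \ref{teo:lin}.

\begin{proof}[Proof of Theorem \ref{teo:rate}]
Constants may depend on $p$, $G$, $K$, $T$ and $t_0$.

\smallskip
\emph{Step 1. Barriers.} By the strong maximum principle, $G(\max p)>0$. Extend $p$ from the sets $\overline{\Omega_t}$ to a smooth function $\tilde p$, negative outside $\overline{\Omega_t}$ and equal to $-1$ for $|x|\ge R$. The function $\Delta\tilde p+G(\tilde p)$ vanishes identically in $\Omega_t$, and $\partial_t\tilde p-|\D\tilde p|^2$ vanishes on $\partial\Omega_t$. Hence
\[
|\Delta\tilde p+G(\tilde p)|\le C(\tilde p_-)^2,\qquad\big|\partial_t\tilde p-|\D\tilde p|^2\big|\le C|\tilde p| .
\]
Let $\psi:=R^2+1-|x|^2$. Given a small nondecreasing $\sigma(t)>0$ and $\mu(t)\in[0,\log K]$, set
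\[
q:=\tilde p\pm\sigma\psi,\qquad\theta:=e^{\pm\mu},\qquad\Phi^\pm:=\theta\,q_+\ \text{ in }B_R,\qquad\Phi^\pm:=0\ \text{ elsewhere}.
\]
Where $\Phi^\pm>0$, we have
\[
\theta^{-1}\cP[\Phi^\pm]=\e\big(\partial_tq-\theta|\D q|^2\big)+q\big(\pm\e\mu'-\theta\Delta q-G(\theta q)\big).
\]
In this set $|\tilde p|\le q+C\sigma$, $\tilde p_-\le C\sigma$ and $\pm(G(\tilde p)-G(\theta q))\ge0$. Therefore,
\begin{align*}
\pm\big(\partial_tq-\theta|\D q|^2\big)&\ge\sigma'-C_1(\sigma+\mu+q),\\
\pm\big(-\theta\Delta q-G(\theta q)\big)&\ge|\theta-1|G(\tilde p)+2n\theta\sigma-C\sigma^2\ge c_1(\mu+\sigma),
\end{align*}
with $c_1,C_1>0$ independent of the choice of $\sigma$ and $\mu$. We take
\[
\mu:=e^{-c_1t/\e}\log K,\qquad\sigma'=C_1(\sigma+\mu),\qquad\sigma(0)=C_1\e/c_1 .
\]
Then $\sigma\le C\e$ on $[0,T]$ and $\pm\cP[\Phi^\pm]\ge0$. By comparison, $\Phi^-\le p_\e\le\Phi^+$. For small $\e$ and $t\ge t_0/2$ we have $\mu\le\e$, and so
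\begin{equation}\label{eq:trap}
(\tilde p-C\e)_+\le p_\e\le(\tilde p+C\e)_+ .
\end{equation}
This bounds the first and the third term in \eqref{eq:rate0}. As for the second one, the layer $\{|\tilde p|\le2C\e\}$ has measure $O(\e)$. In $\{\tilde p>2C\e\}$ we have $|p_\e^\e-1|\le C'\e(1+|\log p|)$, and $\log p$ is integrable in $\Omega_{t_0}$.

\smallskip
\emph{Step 2. Derivatives.} Let $x_0\in\partial\Omega_{t_0}$, and rotate so that $\D p(x_0,t_0)=\lambda e_n$ with $\lambda>0$. Then $\partial_tp(x_0,t_0)=\lambda^2$, and \eqref{eq:trap} implies \eqref{eq:zoom} around $(x_0,t_0)$. We apply the dilation \eqref{eq:dil} to $p_\e$ and to $p$, and we call $w_\e$ and $w_0$ the resulting hodographs. The function $w_0$ is smooth, and it tends to $0$ in $C^3(Q_1)$ as $r\to0$. By Proposition \ref{pro:C1}, we can thus fix $r$ so that, for small $\e$, Theorem \ref{teo:main} applies to $w_\e$ and the coefficients of \eqref{eq:diff} for the pair $w_\e,w_0$ satisfy the assumption of Theorem \ref{teo:lin}.

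By \eqref{eq:HS}, we have $\cN[w_0]=\e(\partial_tw_0-\cB(\D w_0))=\e yH_0$, where $H_0$ is smooth and independent of $\e$. Hence $v:=(w_\e-w_0)/\e$ solves \eqref{eq:lin} with $h=0$ and $F=-H_0$. It is uniformly bounded, by \eqref{eq:trap}. By \eqref{eq:main2}, all the derivatives in $z$ of the coefficients are uniformly bounded in $Q_{1/8}$. Applying Theorem \ref{teo:lin} successively to $v$ and to its derivatives in $x'$, we obtain
\[
\|D^k_{x'}v\|_{1/10}\le C_k\quad\text{for every }k.
\]
Since both $w_\e$ and $w_0$ satisfy \eqref{eq:vel}, restricting to $\{y=0\}$ gives \eqref{eq:rate}.
\end{proof}

\end{document}
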